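\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,esint}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tp}{\widetilde{\phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
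\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Optimal integrability of stationary solutions]{Optimal integrability for supercritical semilinear elliptic equations at the higher critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary solutions of
$$
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega\subset\R^n,\quad p>\frac{n+2}{n-2}.
$$
Fu, Wang and Zhang proved that $D^ju\in L^{q_j,\infty}_{\loc}$, with $q_j=\frac{(p-1)(\lfloor\al_p\rfloor+1)}{2+j(p-1)}$, provided that $\al_p=\frac{2(p+1)}{p-1}$ is not an integer. We show that this condition is also necessary: whenever $\al_p$ is an integer, some stationary solution violates the conclusion for all $j$. If in addition $n\geq\al_p+2$ or $\al_p\leq4$, we determine the optimal exponent. For each $\eta>0$ there is then a stationary solution with
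$$
u\notin L^{p+1+\eta}_{\loc},\qquad\na u\notin L^{2+\eta}_{\loc}.
$$
The solutions concentrate along a plane of codimension $\al_p$, at a scale which vanishes at the singular set faster than the distance to it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setting and main results}
Let $\Omega\subset\R^n$ be a bounded domain, $n\geq3$, and $p>\frac{n+2}{n-2}$. This paper concerns the interior regularity of the following class of solutions to
\begin{equation}\label{eq}
-\Delta u=|u|^{p-1}u\quad\text{in }\Omega.
\end{equation}

\begin{defn}[Stationary solutions]
A distributional solution $u\in(H^1\cap L^{p+1})(\Omega)$ of \eqref{eq} is stationary if, for all $V\in C_0^\infty(\Omega,\R^n)$,
\begin{equation}\label{stat}
\int_\Omega\left[\left(\frac{|\na u|^2}{2}-\frac{|u|^{p+1}}{p+1}\right)\dv V-DV(\na u,\na u)\right]=0.
\end{equation}
\end{defn}

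The relevant exponents are
$$
\tau:=\frac2{p-1},\quad\al_p:=\frac{2(p+1)}{p-1}\in(2,n),\quad q_j:=\frac{\lfloor\al_p\rfloor+1}{j+\tau},\quad q_j^*:=\frac{\lceil\al_p\rceil}{j+\tau}.
$$
Pacard \cite{Pac93} proved partial regularity for stationary solutions. Wang and Wei \cite{WW15} showed that a bounded sequence of them can lose compactness only if $\al_p$ is an integer, that is, only if $p$ is the critical Sobolev exponent of a lower dimension. Using the methods of Naber and Valtorta \cite{NV17}, Fu, Wang and Zhang obtained the following estimate, which is the best one known to us.

\begin{thm}[\cite{FWZ24}, Theorem 1.26 and Corollary 1.27]\label{FWZ}
If $u$ is a stationary solution of \eqref{eq}, then $D^ju\in L^{q_j^*,\infty}_{\loc}(\Omega)$. In particular, $D^ju\in L^{q_j,\infty}_{\loc}(\Omega)$ if $\al_p\notin\Z$.
\end{thm}

For $\al_p\notin\Z$ this is sharp. For $\al_p\in\Z$ we have $q_0^*=p+1$ and $q_1^*=2$, so that nothing is gained over the energy space, although the homogeneous solution $c|y|^{-\tau}$, $y\in\R^{\al_p+1}$, does have its derivatives in $L^{q_j,\infty}_{\loc}$. Rescalings of a smooth solution on $\R^{\al_p}$ show that no better norm can be bounded in terms of the energy. These functions are smooth, so they do not tell us how regular an individual solution has to be. Our first theorem shows that the restriction on $\al_p$ cannot be dropped for any pair $(n,p)$.

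\begin{thm}\label{main1}
Assume that $\al_p\in\Z$. There is a stationary solution $u$ of \eqref{eq} in $B_1$ such that
$$
D^ju\notin L^{q_j,\infty}(B_r)\quad\text{for all }j\in\Z_{\geq0}\text{ and }0<r<1.
$$
Hence the $L^{q_j,\infty}$ regularity of Theorem \ref{FWZ} holds for all stationary solutions if and only if $\al_p\notin\Z$.
\end{thm}

In most cases, the whole interval between $q_j^*$ and $q_j$ is lost.

\begin{thm}\label{main2}
Assume that $\al_p\in\Z$, and that $n\geq\al_p+2$ or $\al_p\in\{3,4\}$. For every $\eta>0$, there is a stationary solution $u$ of \eqref{eq} in $B_1$ such that
$$
D^ju\notin L^{(1+\eta)q_j^*,\infty}(B_r)\quad\text{for all }j\in\Z_{\geq0}\text{ and }0<r<1.
$$
\end{thm}

In both theorems $D^ju$ is evaluated only on the open set where $u$ is continuous and nonzero. There $u$ is smooth, even when the nonlinearity is not.

\begin{cor}\label{cor}
Let $j\in\{0,1,2\}$, and let $(n,p)$ be any supercritical pair other than those with $n=\al_p+1\geq6$. Then $q_j^*$ is the largest $q$ such that $D^ju\in L^{q,\infty}_{\loc}$ for all stationary solutions $u$ of \eqref{eq}.
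\end{cor}

\subsection{Difficulties and approaches}
Put $m=\al_p$ and $x=(y,z)\in\R^m\times\R^k$ with $k\in\{1,2\}$. Our solutions resemble $\lambda^{-\tau}Q(y/\lambda)$, where $Q$ solves the critical equation on $\R^m$ and $\lambda=\lambda(|z|)=o(|z|)$.

The first difficulty is to find a mechanism which drives $\lambda$ to zero. For $m\leq4$ we use the interaction between the slowly decaying tail of $Q$ and a harmonic function vanishing to high order. For $m\geq5$ and $k=2$ we take a nonradial $Q$ and rotate it $N$ times as $z$ turns once around the origin. Formally this gives $\Delta\lambda=c^2N^2|z|^{-2}\lambda$, and so $\lambda=|z|^{cN}$. For $m\geq5$ and $k=1$ we do not compute a rate. Instead, the sharp Sobolev inequality prevents the solution from becoming regular, and Pohozaev's identity prevents it from becoming homogeneous.

The second difficulty is that the negative eigenvalues of the linearization at $Q$ produce oscillations in $z$ of wavelength $\lambda$. This resonance is familiar from the construction of smooth solutions concentrating on submanifolds \cite{dPMP10,DPV14,DMM16}, where it is avoided by choosing a small parameter suitably. Here the equation is fixed and $\lambda$ runs through all small values. We therefore solve \eqref{eq} on annuli, with Cauchy data for the oscillating modes on the inner sphere and elliptic boundary conditions for the coercive modes. We then continue the solution in the modulus of the annulus by degree theory. The oscillations are controlled by energy and virial identities, so that no expansion to high order is needed.

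The use of modulation and of a mixed energy--virial functional, integrated from the singularity, is borrowed from blow-up constructions for dispersive equations, in particular those of Rapha\"el and Szeftel \cite{RS11} and Jendrej \cite{Jen17}. For the wave equation, bubbles collapsing at a prescribed power rate go back to \cite{KST09}.

\subsection{Further discussions and remarks}
At the singular points of our solutions, the only tangent function is zero. This possibility is raised in \cite{FWZ24} as the reason for stratifying by tangent pairs, and we see that it occurs whenever $\al_p\in\Z$. For harmonic maps, singular points with constant tangent map were found in \cite{HLP92,Poo91}. Recently Jiang, Li and Yu \cite{JLY26} used bubbles of varying scale to construct stationary harmonic maps with singular sets of dimension $n-2$. They absorb the error of their construction into the metric of the target, a freedom which \eqref{eq} does not offer.

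Three questions remain open. For $n=\al_p+1\geq6$ we exclude the exponent $q_j$, but not the exponents in $(q_j^*,q_j)$. Our solutions change sign, so we do not decide the case of positive solutions. Finally, their singular sets have dimension at most $n-\al_p-1$, and we do not know whether a larger dimension is possible.

\subsection{Organization of the paper}
In \S\ref{pre} we recall the facts on bubbles that we need and rewrite \eqref{eq} on a cylinder. The approximate solutions are studied in \S\ref{app}. The a priori estimates of \S\ref{apr} are the core of the paper, and the main results are deduced from them in \S\ref{fin}.

\subsection{Notations and conventions}
\begin{itemize}
\item From now on $m=\al_p\geq3$ is an integer, so that $p=\frac{m+2}{m-2}$ and $\tau=\frac{m-2}2$. We write $f(t)=|t|^{p-1}t$.
\item For a function $g$ on $\R^m$, we set $g_\va(y)=\va^{-\tau}g(y/\va)$ and $\Lambda g=y\cdot\na g+\tau g$. Note that $\int g\Lambda g=-\int g^2$. The angular derivative in the $(y_1,y_2)$-plane is $\pa_\varphi$.
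\item The constants $C,c>0$ depend only on the data fixed in \S\ref{pre} and on a cutoff function. Any further dependence is shown by a subscript.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Partial regularity and bubbles}

\begin{prop}[\cite{Pac93}; see \cite{FWZ24}, Proposition 2.9]\label{epsreg}
If $u$ is a stationary solution in $B_{2r}(x)\subset\R^n$ and $r^{\al_p-n}\int_{B_{2r}(x)}(|\na u|^2+|u|^{p+1})$ is smaller than a positive constant depending on $n$ and $p$, then $|u|\leq Cr^{-\tau}$ in $B_r(x)$.
\end{prop}

A bubble is a nonzero solution $Q\in\dot H^1(\R^m)$ of $-\Delta Q=f(Q)$. By the Kelvin transform, $|D^iQ|\leq C(1+|y|)^{2-m-i}$ for $i\leq3$. A bubble is nondegenerate if every bounded solution of $-\Delta\phi=f'(Q)\phi$ is the derivative of $Q$ along a one-parameter group of conformal transformations. It is classical that $U=(1+\frac{|y|^2}{m(m-2)})^{-\tau}$ is nondegenerate and has Morse index one. We also need the crown solutions of del Pino, Musso, Pacard and Pistoia, whose nondegeneracy is due to Musso and Wei.

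\begin{thm}[\cite{dPMPP11,MW15}]\label{crown}
For each $m\geq3$ and infinitely many integers $\nu$, there is a nondegenerate sign-changing bubble $Q$ with $\pa_\varphi Q\not\equiv0$ which is invariant under $D_\nu\times O(m-2)$. Here $D_\nu$ is generated by the rotation of the $(y_1,y_2)$-plane through $2\pi/\nu$ and by $y_2\mapsto-y_2$.
\end{thm}

Let $(Q,G)$ be either $(U,O(m))$, or a bubble from Theorem \ref{crown} with $\nu\geq3$ together with its group. Set $E_0=\frac1m\int|\na Q|^2$. The only $G$-invariant conformal Killing fields are the multiples of $y$. Hence the $G$-invariant kernel of $-\Delta-f'(Q)$ in $\dot H^1$, whose elements are bounded by elliptic regularity, is $\R\Lambda Q$.

Let $-\kappa_1^2,\dots,-\kappa_d^2$ be the negative eigenvalues of this operator on $G$-invariant functions, with $L^2$-orthonormal eigenfunctions $Y_1^0,\dots,Y_d^0$. These decay exponentially. Fix a $G$-invariant $\zeta^0\in C_0^\infty(\R^m)$ with $\int\zeta^0Y_i^0=0$ and $\int\zeta^0\Lambda Q=-1$. The form $\int f'(Q)\phi^2$ is compact on $\dot H^1$, so there is $c_0\in(0,1)$ such that
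\begin{equation}\label{flat}
\int f'(Q)\phi^2\leq(1-c_0)\int|\na\phi|^2
\end{equation}
for all $G$-invariant $\phi\in\dot H^1$ with $\int\phi\zeta^0=\int\phi Y_i^0=0$.

\subsection{The equation on a cylinder}
We work in $\R^{m+k}\ni(y,z)$, in one of four cases:
$$
\text{(I) }m=3,\,k=1;\quad\text{(II) }m=4,\,k=1;\quad\text{(III) }m\geq5,\,k=1;\quad\text{(IV) }m\geq5,\,k=2.
$$
In (I)--(III) we take $Q=U$ and $N=0$, and consider functions on $\mathbb S^{m+k-1}$ which are radial in $y$ and odd in $z$. In (IV) we take $Q$ from Theorem \ref{crown} and an integer $N\geq1$. We regard $z$ as a complex number and consider the functions $v(\mathcal R_{-N\arg z}\,y)$, where $v$ is $G$-invariant and $\mathcal R_\vartheta$ rotates the $(y_1,y_2)$-plane through $\vartheta$. These are the invariant functions of a compact subgroup of $O(m+2)$. This group contains $O(m-2)$ and the maps $(y,z)\mapsto(\mathcal R_{N\vartheta}y,e^{i\vartheta}z)$, so all its orbits on the sphere have positive dimension.

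In each case we identify a function with its restriction to $z=\sqrt{1-|y|^2}$, which is a $G$-invariant function on the unit ball of $\R^m$. Up to a constant factor, the $L^2$ product of the sphere becomes
$$
\ip{v_1}{v_2}=\int v_1v_2\,d\mu,\qquad d\mu=(1-|y|^2)^{\frac{k-2}2}dy,
$$
and the operator $A:=-\Delta_{\mathbb S}+\tau(\tau+k)$ becomes
\begin{equation}\label{A}
A=-\Delta_y+\Lambda(\Lambda+k)-\frac{N^2}{1-|y|^2}\pa_\varphi^2.
\end{equation}
Let $H^r$ be the Sobolev space of symmetric functions on the sphere, with norm $\|v\|_r=\|A^{r/2}v\|_{L^2(\mu)}$. In suitable local coordinates these functions depend on $m$ variables. Therefore $H^r\subset L^{2m/(m-2r)}$ for $0\leq r\leq1+\frac1p$, and so
\begin{equation}\label{sob}
f:H^{1+\vartheta}\to H^{-1+p\vartheta}\ \ (0\leq\vartheta\leq\tfrac1p),\qquad\|f(v)\|_0\leq C\|v\|_1^{p-1}\|v\|_2.
\end{equation}
Hardy's inequality $\|v/|y|\|_0\leq C\|v\|_1$ also holds. The functional
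$$
E(v)=\frac12\|v\|_1^2-\frac1{p+1}\int|v|^{p+1}d\mu
$$
is $C^2$ on $H^1$, and $E''$ is H\"older continuous on bounded sets. The substitution
\begin{equation}\label{EF}
u(x)=|x|^{-\tau}w(s,x/|x|),\qquad s=-\log|x|,
\end{equation}
turns \eqref{eq} into
\begin{equation}\label{cyl}
w_{ss}-kw_s=Aw-f(w)=E'(w).
\end{equation}
A solution of \eqref{cyl} on $[0,T]$ is understood to lie in $L^2(0,T;H^2)\cap H^2(0,T;H^0)$. It satisfies
\begin{equation}\label{mono}
\cE_s=-k\|w_s\|_0^2,\qquad\text{where }\cE:=E(w)-\tfrac12\|w_s\|_0^2.
\end{equation}

\subsection{The decay rate and the low modes}\label{rate}
We now fix a rate $\ga\geq0$, a self-adjoint operator $A_*$ on $H^0$, a finite sum $\cT$ of its lowest eigenspaces, and the subspace $\cS=\cT\cap H^1$. Let $\lambda_*$ be the least eigenvalue of $A_*$ on $\cT^\perp$. Once $\ga$ is chosen, we take $\cT$ so large that
\begin{equation}\label{gap}
\lambda_*\geq(4\ga+1+k)^2.
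\end{equation}

In (I), write $|y|=\sin\theta$. Multiplication by $\sin\theta$ conjugates $A$ to $-\pa_\theta^2-\frac14$ on $(0,\frac\pi2)$ with Dirichlet conditions. Let $A_*$ be the operator obtained by imposing the Neumann condition at $\theta=0$ instead. Its quadratic form equals $\|\cdot\|_1^2$ on $H^1$, and
$$
A_*e_i=(2i+\tfrac12)(2i+\tfrac32)e_i,\qquad e_i=\frac{\cos((2i+1)\theta)}{\sin\theta},\quad i\geq0.
$$
Let $\ga$ be any of the numbers $2i+\frac12$. The space $\cS$ is spanned by the differences $e_i-e_0\in\cT$. Its elements are $O(|y|)$ and belong to $H^2$, and $A=A_*$ on $\cS$. Let $e_*$ be the unit vector of $\cT$ orthogonal to $\cS$ with $\ip{e_0}{e_*}>0$.

In the other cases $A_*=A$ and $\cS=\cT$. In (II) the eigenvalues of $A$ are simple and equal to $2i(2i+1)$, $i\geq1$, and we let $\ga$ be any positive even integer. In (III) we take $\ga=0$ and $\cS=\{0\}$, which is allowed since $\lambda_*=(\tau+1)(\tau+2)>4$. In (IV) we take $N$ so large that
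$$
\ga:=N\frac{\|\pa_\varphi Q\|_{L^2}}{\|\Lambda Q\|_{L^2}}-1>0.
$$
Thus $\ga$ can be arbitrarily large, except in (III). We write $\Pi$ for the orthogonal projection onto $\cS$, and $|\cdot|$ for a norm on this space.

\section{Approximate solutions}\label{app}

\subsection{The ansatz}
Let $\chi=\sqrt{1-|y|^2}$ if $m=3$. If $m\geq4$, let $\chi\geq0$ be a radial cutoff function supported in the open unit ball and equal to $1$ near the origin. Let $\va=e^\ell$ be small. A prime on a quantity depending on $\ell$ denotes $\pa_\ell$, and $o(\cdot)$ refers to $\ell\to-\infty$. Define
$$
W^0=\chi Q_\va,\quad W=(1-\Pi)W^0,\quad Z=W',\quad\sigma=\|Z\|_0,\quad\hZ=\frac Z\sigma,\quad R=\int_{-\infty}^\ell\sigma .
$$
Each of $\ell,\va,R$ determines the other two. Put
$$
h=\begin{cases}|\ell|^{1/2}&\text{if }m=4,\\1&\text{otherwise,}\end{cases}\qquad
\iota=\begin{cases}1&\text{if }m\leq4,\\0&\text{if }m\geq5.\end{cases}
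$$
For $b\in\cS$ with $|b|\leq Ch\sigma$, let $\oW=W+b$ and $L=E''(\oW)$. The reduced energy is
$$
\cV(R,b)=\begin{cases}
\frac12\ip{A_*(Re_*+b)}{Re_*+b}&\text{if }m=3,\\[2pt]
\frac12\ip{Ab}b-\va\,b(0)\int_{\R^4}U^3&\text{if }m=4,\\[2pt]
\frac12\ip{Ab}b+\frac12\ga(\ga+k)R^2&\text{if }m\geq5,
\end{cases}
$$
where $b(0)$ is the value of $b$ at $y=0$.

\begin{lem}\label{ans}
The following properties hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $\sigma$ is asymptotic to a positive multiple of $\va^{1/2}$ if $m=3$, and of $h\va$ if $m\geq4$. Accordingly $R/\sigma$ tends to $2$ or to $1$. We have $|\sigma'|\leq C\sigma$ and $\|Z\|_1+\va\|W\|_2\leq C$. In $H^0$, we have $\hZ\to e_*$ if $m=3$ and $\hZ\rightharpoonup0$ if $m\geq4$. Moreover,
\begin{equation}\label{Zp}
\|\hZ'\|_0\leq C\va/\sigma,\qquad\|\hZ'\|_{-1}=o(\va/\sigma).
\end{equation}
\item If $m\geq4$, then $\|Z\|_{-1}+\|E'(\oW)-Ab\|_{-1}+\|LZ\|_{-1}\leq(C\iota+o(1))\va$.
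\item If $m=3$, then, for $\Phi\in\cS$ with $|\Phi|\leq1$, the functions
$$
Z-\sigma e_*,\quad E'(\oW)-A_*(Re_*+b),\quad LZ-\sigma A_*e_*,\quad\sigma(L-A_*)\Phi
$$
are $O(\va^{3/2})$ in $H^{-1}$.
\item The quantities
$$
\ip{E'(\oW)}Z-\sigma\pa_R\cV,\qquad h\sigma|\Pi E'(\oW)-\pa_b\cV|,\qquad E(\oW)-E_0-\cV,
$$
with $\cV$ evaluated at $(R,b)$, are bounded in absolute value by $(C\iota+o(1))\va^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=\va^\tau(\va+|y|)^{2-m}$, $Z^0=(W^0)'=-\chi(\Lambda Q)_\va$ and $b^0=b-\Pi W^0$, so that $\oW=W^0+b^0$. The functions $W^0,Z^0,(Z^0)'$ are $O(\omega)$, and their projections onto $\cS$ are $O(\va^\tau)$. The asymptotics of $\sigma$ and the bounds for $\sigma'$, $\|Z\|_1$, $\|W\|_2$ follow by scaling, using the expansion below if $m=3$. Since $E(W)\to E_0$, the third bound in (4) follows by integrating the first in $\ell$ with $b=0$, and then the second in $b$.

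\emph{The case $m\geq4$.} By \eqref{A},
\begin{equation}\label{res}
E'(W^0)=\big(\Lambda(\Lambda+k)Q-N^2\pa_\varphi^2Q\big)_\va+O(|y|^2\omega),\qquad E''(W^0)Z^0=O(\omega).
\end{equation}
The norm of $\omega$ in $L^{(p+1)/p}\subset H^{-1}$ is $O(\va)$ for $m=4$ and $o(\va)$ for $m\geq5$. The right-hand sides of
\begin{align*}
|f(\oW)-f(W^0)|&\leq C(\omega^{p-1}|b^0|+|b^0|^p),\\
|(f'(\oW)-f'(W^0))Z^0|&\leq C(\omega^{p-1}|b^0|+\omega|b^0|^{p-1})
\end{align*}
are $o(\va)$ in this space. This proves (2), and hence $\hZ\rightharpoonup0$.

If $m=4$, then $\Lambda(\Lambda+1)U=O((1+|y|)^{-4})$. So for every $m\geq4$ the function $(Z'-Z)/\va$ is bounded in $H^0$ and tends weakly to zero. Since $\sigma\hZ'$ is the component of $Z'-Z$ orthogonal to $\hZ$, we get \eqref{Zp}.

Let $m\geq5$. Then $\|f(\oW)-f(W^0)\|_0=o(\va)$ and $\ip{Ab^0}Z=0$, so \eqref{res} gives
\begin{align*}
\ip{E'(\oW)}Z&=-\va^2\int_{\R^m}\big(\Lambda(\Lambda+k)Q-N^2\pa_\varphi^2Q\big)\Lambda Q+o(\va^2)\\
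&=\va^2\big(N^2\|\pa_\varphi Q\|_{L^2}^2-(k-1)\|\Lambda Q\|_{L^2}^2\big)+o(\va^2)=\ga(\ga+k)\sigma^2+o(\va^2).
\end{align*}
Also $\Pi E'(\oW)-Ab=-\Pi f(\oW)=o(\va)$. This is (4).

Let $m=4$. Now $|E'(W^0)|\leq C\va^3(\va+|y|)^{-4}+C\va$, so $\ip{E'(W^0)}Z=O(\va^2)$. Using $-3\int U^2\Lambda U=\int U^3$, we find, for $\Phi\in\cS$ with $|\Phi|\leq1$,
$$
\ip{\oW^3-(W^0)^3}Z=\va b(0)\int U^3+O(\va^2),\qquad\ip{\oW^3}\Phi=\va\Phi(0)\int U^3+O(\va^2).
$$
These give (4), because $\sigma\pa_R\va=\va$.

\emph{The case $m=3$.} We have $A(\chi g)=\chi(-\Delta g+(\Lambda+1)(\Lambda+2)g)$, and so
$$
E'(W^0)=\chi(1-\chi^4)U_\va^5+\chi\big((\Lambda+1)(\Lambda+2)U\big)_\va .
$$
The weight $\omega_*=|y|^{-1}(\va^{5/2}(\va+|y|)^{-2}+\va^{3/2})$ satisfies
\begin{equation}\label{om}
\|\omega_*\|_0\leq C\va,\qquad\|\omega_*\|_{L^{6/5}}+\int\omega_*|y|^{-1}d\mu\leq C\va^{3/2}.
\end{equation}
Since $\Lambda^iU=(-\frac12)^i\sqrt3|y|^{-1}+O(|y|^{-1}(1+|y|)^{-2})$ and $e_0=\chi/|y|$, we obtain
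$$
W^0=\sqrt{3\va}\,e_0+O(\omega_*),\qquad E'(W^0)=\sqrt{3\va}\,A_*e_0+O(\omega_*),
$$
and both expansions may be differentiated in $\ell$. It follows that $2\sigma$ and $R$ are equal to $\sqrt{3\va}\ip{e_0}{e_*}(1+O(\va))$, that $Z=\sigma e_*+O(\omega_*)$, and that $Z'-\frac12Z=O(\omega_*)$. Thus $\hZ\to e_*$ and $(Z'-\frac12Z)/\va\rightharpoonup0$, which gives \eqref{Zp}.

The functions $b^0$, $\Pi Z^0$ and $\sigma\Phi$ are $O(\va^{1/2}|y|)$, and $\omega^4\va^{1/2}|y|\leq C\omega_*$. So every nonlinear term containing one of them is $O(\omega_*)$. Hence the four functions in (3) are $O(\omega_*)$. Now (3) and (4) follow from \eqref{om}, since $Z/\sigma$ and the unit vectors of $\cT$ are $O(|y|^{-1})$.
\end{proof}

\subsection{Coercivity}
Let $Y_i$ be the component of $\chi(Y_i^0)_\va$ orthogonal to $\cS\oplus\R Z$. Because $\int Y_i^0\Lambda Q=0$, the part removed is $O(\va^3\sigma^{-2})Z$ plus an element of $\cS$ of size $O(\va^{\tau+2})$, and the same bounds hold for the derivatives of the coefficients. This part is $o(\va^2)$ in $H^{-1}$. By scaling,
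\begin{equation}\label{Y}
\begin{gathered}
\ip{Y_i}{Y_j}=\va^2(\delta_{ij}+o(1)),\qquad\|LY_i+\kappa_i^2\va^{-2}Y_i\|_{-1}=o(1),\\
\|Y_i\|_r\leq C\va^{1-r}\ \ (-1\leq r\leq2),\qquad\|Y_i'\|_r\leq C\va^{1-r}\ \ (r=-1,0).
\end{gathered}
\end{equation}
Let $\zeta$ be the component of $\va^{-2}\zeta^0_\va$ orthogonal to $\cS$ and to all $Y_i$. The part removed is $o(1)$ in $H^{-1}$, and
\begin{equation}\label{zeta}
\ip\zeta Z=1+o(1),\qquad\|\zeta\|_{-1}+\|\zeta'\|_{-1}+\va\|\zeta\|_0\leq C.
\end{equation}
A function $\psi\in H^1$ orthogonal to $\cS$ and $\zeta$ will always be decomposed as
\begin{equation}\label{dec}
\psi=\sum_ia_iY_i+\phi,\quad\phi\perp Y_i,\qquad\rho=\ip\psi\hZ,\qquad\tp=\phi-\rho\hZ.
\end{equation}
By \eqref{Y}, $\|\psi\|_1$ is comparable to $|a|+\|\phi\|_1$.

\begin{lem}\label{coer}
For small $\va$,
\begin{equation}\label{co1}
\tfrac12\lambda_*\|\tp\|_0^2+c\|\phi\|_1^2\leq\ip{L\phi}\tp\leq C\|\phi\|_1^2.
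\end{equation}
Up to errors $o(\|\psi\|_1^2)$, we have $\ip{L\psi}\tp=\ip{L\phi}\tp$ and $\ip{L\psi}{\psi-\rho\hZ}=\ip{L\phi}\tp-\sum\kappa_i^2a_i^2$.
\end{lem}

\begin{proof}
By Lemma \ref{ans}, $L\hZ$ converges in $H^{-1}$, to $A_*e_*$ if $m=3$ and to $0$ otherwise. This gives the upper bound, and also $\ip{LY_i}\hZ=o(1)$. The last assertion then follows from \eqref{Y}.

If the lower bound fails, there is a sequence with $\va\to0$, $\|\phi\|_1=1$ and $\ip{L\phi}\tp\leq\frac12\lambda_*\|\tp\|_0^2+o(1)$. We may assume that $\phi\rightharpoonup\phi_\infty$ in $H^1$, and that $\va^\tau\phi(\va\,\cdot)\rightharpoonup\phi_*\in\dot H^1(\R^m)$ locally. Lower semicontinuity on disjoint regions gives $\|\phi_\infty\|_1^2+\int|\na\phi_*|^2\leq1$. Moreover $\int f'(\oW)\phi^2d\mu\to\int f'(Q)\phi_*^2$, and \eqref{flat} applies to $\phi_*$. Hence
$$
\liminf\ip{L\phi}\phi\geq\|\phi_\infty\|_1^2+c_0(1-\|\phi_\infty\|_1^2).
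$$
Write $\phi_\infty=t+\tp_\infty$ with $t\in\cT$ and $\tp_\infty\perp\cT$. As $\phi_\infty\perp\cS$, we have $t=(\lim\rho)e_*$ if $m=3$, while $t=0$ and $\rho\to0$ otherwise. So $\tp\to\tp_\infty$ in $H^0$ and $\rho\ip\phi{L\hZ}\to\ip{A_*t}t$. Since $\|\phi_\infty\|_1^2\geq\ip{A_*t}t+\lambda_*\|\tp_\infty\|_0^2$, we get
$$
\lambda_*\|\tp_\infty\|_0^2+c_0(1-\|\phi_\infty\|_1^2)\leq\tfrac12\lambda_*\|\tp_\infty\|_0^2.
$$
Thus $\phi_\infty$ is a nonzero element of $\cT\cap H^1=\cS$, which contradicts $\phi_\infty\perp\cS$.
\end{proof}

\subsection{Expansions of the energy}

\begin{lem}\label{exp}
Let $w=\oW+\psi$, with $\psi$ as in \eqref{dec}, $\|\psi\|_1=o(1)$ and $\rho=o(\sigma)$. Put $\tR=R+\rho$. Let $\Err$ denote any quantity with
\begin{equation}\label{Err}
|\Err|\leq C\iota(\va^2+\va\|\psi\|_1)+o(\va^2+\|\psi\|_1^2).
\end{equation}
Then
\begin{gather}
E(w)=E_0+\cV(\tR,b)+\tfrac12\ip{L\phi}\tp-\tfrac12\textstyle\sum\kappa_i^2a_i^2+\Err,\label{ea}\\
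\ip{E'(w)}Z=\sigma\pa_R\cV(\tR,b)+F+\Err,\label{eb}\\
h\sigma|\Pi E'(w)-\pa_b\cV(\tR,b)|=\Err,\label{ec}\\
\ip{E'(w)}\tp=\ip{L\phi}\tp+\Err.\label{ed}
\end{gather}
Here $|F|\leq C\|\psi\|_1^2+\Err$, and $F\geq-C\|\phi\|_1^2+\Err$ if $m\leq4$. If $m\geq5$, then also
\begin{equation}\label{low}
|\Pi f(w)|\leq C(\va^q+\|\psi\|_1^q),\qquad q=\min\{p,\tfrac32\}>1.
\end{equation}
\end{lem}

\begin{proof}
Write $E'(w)=E'(\oW)+L\psi+\cK$, where $\|\cK\|_{-1}\leq C\|\psi\|_1^{\min\{p,2\}}$, and put $F=\ip\cK Z$. We begin with the estimates for $F$.

If $p\geq2$, the bound for $|F|$ is immediate. If $m\leq4$, then
$$
F=-\frac12\int f''(\oW)Z\psi^2d\mu+O(\|\psi\|_1^3).
$$
The lowest eigenvalue of $-\Delta-f'(U_\va)$ is $-\kappa_1^2\va^{-2}$. Differentiating it in $\ell$ shows that $-\int f''(\oW)ZY_1^2d\mu\to2\kappa_1^2$. The lower bound for $F$ then follows from Young's inequality.

For $m\geq5$, let $X=\chi y$ and $\Lambda_Xv=X\cdot\na v+\frac{\dv X}{p+1}v$, the divergence being taken with respect to $\mu$. Then
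\begin{equation}\label{poh}
\ip{f(v)}{\Lambda_Xv}=0\quad\text{for }v\in H^2,\qquad\|\Lambda_X\oW+Z\|_1\leq C\va.
\end{equation}
Let $p<2$. By density we may take $\psi\in H^2$. We apply the identity in \eqref{poh} to $\oW+\psi$, $\oW$ and $\psi$, and we also use its linearization at $\oW$. This gives
$$
\ip\cK{\Lambda_X\oW}=\ip{f(\oW+\psi)-f(\oW)-f(\psi)}{\Lambda_X\psi}.
$$
The first factor on the right is bounded by $C|\oW|^{p-1}|\psi|\leq C|y|^{-2}|\psi|$. Hardy's inequality and \eqref{poh} yield $|F|\leq C\|\psi\|_1^2+C\va\|\psi\|_1^p$, as required. In all cases it follows that
$$
\ip\cK\tp=\ip\cK\phi-\rho F/\sigma=\Err.
$$
Also $h\sigma|\Pi\cK|=\Err$, and
$$
E(w)=E(\oW)+\ip{E'(\oW)}\psi+\tfrac12\ip{L\psi}\psi+o(\|\psi\|_1^2).
$$

Let $m\geq4$. By Lemma \ref{ans}(2), each of $\sigma\rho$, $\ip{E'(\oW)}\psi$, $\ip{E'(\oW)}\phi$, $\ip{L\psi}Z$ and $\rho\ip{L\psi}\hZ$ is an $\Err$. So is $\rho\ip{E'(\oW)}\hZ=O(\sigma\rho)$. So is $h\sigma|\Pi L\psi|$, since $\Pi L\psi=-\Pi(f'(\oW)\psi)=O(\va^c\|\psi\|_1)$. Between $R$ and $\tR$ we have $|\pa_R\cV|\leq C\sigma$ and $|\pa_R^2\cV|+h|\pa_R\pa_b\cV|\leq C$. Replacing $R$ by $\tR$ in the arguments of $\cV$ in Lemma \ref{ans}(4) therefore costs $O(\sigma\rho)$. Together with Lemma \ref{coer}, this proves \eqref{ea}--\eqref{ed}. The estimate \eqref{low} follows from $\int|w|^pd\mu\leq C(\va^\tau+|b|^p+\|\psi\|_1^p)$.

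Let $m=3$. By Lemma \ref{ans}(3), both $\ip\psi{e_*}$ and $\ip\phi{e_*}$ equal $\rho+O(\va\|\psi\|_1)$. As $\psi,\phi\perp\cS$, the same lemma gives, up to $O(\va^{3/2}\|\psi\|_1)$,
$$
\ip{E'(\oW)}\psi=\ip{E'(\oW)}\phi=\rho\,\pa_R\cV,\quad\ip{L\psi}Z=\sigma\rho\,\pa_R^2\cV,\quad\sigma\Pi L\psi=\sigma\rho\,\pa_R\pa_b\cV.
$$
In particular $\rho\ip{L\psi}\hZ=\rho^2\pa_R^2\cV+\Err$. Since $\cV$ is quadratic, these are exactly the terms which change $R$ into $\tR$ in \eqref{ea}--\eqref{ec}. For \eqref{ed}, note that $\rho\ip{E'(\oW)}\hZ=\rho\,\pa_R\cV+\Err$ by Lemma \ref{ans}(4), so that $\ip{E'(\oW)}\tp=\Err$.
\end{proof}

\section{A priori estimates}\label{apr}

\subsection{The boundary value problem}
Suppose that $(1-\Pi)w$ is close in $H^1$ to the curve $\ell\mapsto W$. By \eqref{zeta} and the implicit function theorem, there is a unique decomposition
$$
w=W+b+\psi,\qquad b=\Pi w,\quad\psi\perp\zeta,\quad\|\psi\|_1\text{ small},
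$$
and $\ell$ and $\psi$ are uniformly Lipschitz functions of $w\in H^1$. We use the notation \eqref{dec} and $\tR=R+\rho$. For a path $w(s)$ we also write
$$
w_s=P\hZ+b_s+\xi,\qquad\xi\perp\cS\oplus\R Z.
$$
Let $\Pi_+$ be the orthogonal projection onto the orthogonal complement of $\cS$, $Z$ and the $Y_i$, so that $\tp=\Pi_+\psi$. Put $\xi_+=\Pi_+\xi$ and
$$
\Theta=\|\psi\|_1^2+\|\xi\|_0^2,\qquad\Theta_+=\|\phi\|_1^2+\|\xi_+\|_0^2,\qquad\bx=(\tR,P,b/h,b_s/h).
$$
The vector $\bx$ will approximately solve $\bx_s=\mathbf M\bx$, the first order form of the linear system
\begin{equation}\label{model}
\begin{aligned}
&(\pa_s^2-\pa_s)(Re_*+b)=A_*(Re_*+b)&&\text{if }m=3,\\
&R_{ss}-R_s=-c_1b|_{y=0},\quad b_{ss}-b_s=Ab&&\text{if }m=4,\\
&R_{ss}-kR_s=\ga(\ga+k)R,\quad b_{ss}-kb_s=Ab&&\text{if }m\geq5,
\end{aligned}
\end{equation}
where $c_1=\lim(h\va/\sigma)\int U^3>0$.

By \S\ref{rate}, $\mathbf M$ is diagonalizable over $\R$ and has an eigenvector $\mathbf e=(1,-\ga,\dots)$ with eigenvalue $-\ga$. For $m\geq5$ we take $\mathbf e=(1,-\ga,0,0)$. Let $\pi_-$ be the spectral projection for the eigenvalues less than $-\ga$, and $\pi_+$ the one for the eigenvalues greater than $-\ga$. The eigenvalue $-\ga$ is simple, except that in (IV) it may also occur in the equation for $b$. In that case we include the corresponding $b$-modes in $\pi_+$. Thus $\ker\pi_-\cap\ker\pi_+=\R\mathbf e$.

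We consider \eqref{cyl} on $[0,T]$ with the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
&\ell=\ell_0,\quad\phi=0,\quad\pi_-\bx=0&&\text{at }s=0,\\
&\xi=0,\quad a=0,\quad\pi_+\bx=0&&\text{at }s=T.
\end{aligned}
\end{equation}
In case (III), we replace the scalar condition $a(T)=0$ by $\ip{E'(w(T))}{w(T)}=0$. Let $I_s=[s-1,s+1]\cap[0,T]$.

\begin{prop}\label{apriori}
There are $\delta,K>0$ and $\ell_0<\ell_1<0$ with the following property. Let $T>0$, and let $w$ solve \eqref{cyl} and \eqref{bc}. If
\begin{equation}\label{boot}
\ell\leq\ell_1,\qquad\|\psi\|_1\leq\delta,\qquad|\bx-R\mathbf e|\leq\delta R,\qquad\fint_{I_s}\frac\Theta{\va^2}\leq K
\end{equation}
for all $s\in[0,T]$, then all four inequalities are strict.
\end{prop}

\subsection{Proof of Proposition \ref{apriori}}
We choose $\delta$ small, then $K$ large, then $\ell_1$, and finally $\ell_0$. Below, $o(1)$ tends to zero as $\ell_1\to-\infty$ for fixed $\delta$ and $K$, uniformly in $T$, $\ell_0$ and $w$.

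\subsubsection*{Step 1. Pointwise bounds}
By \eqref{boot}, $|P|\leq C\sigma$ and $|b|+|b_s|\leq Ch\sigma$. We have $\psi_s=\xi+(P-\sigma\ell_s)\hZ$. Differentiating $\ip\psi\zeta=0$ and using \eqref{zeta}, we get
\begin{equation}\label{ls}
|\ell_s|\leq C(1+\|\xi_+\|_0/\va).
\end{equation}
Thus $\fint_{I_s}\ell_s^2\leq C_K$, and $\va$ varies by at most a factor $C_K$ on each $I_s$. Direct differentiation also gives
\begin{equation}\label{mod}
\begin{gathered}
\tR_s=P+\ell_s\ip\psi{\hZ'},\qquad P_s=kP+\ip{E'(w)}\hZ+\ell_s\ip\xi{\hZ'},\\
b_{ss}=kb_s+\Pi E'(w).
\end{gathered}
\end{equation}

By \eqref{mono}, $\cE(s)\geq\cE(T)\geq-C$, and therefore $\|w_s\|_0\leq C$. By \eqref{sob}, $\|f(w)\|_0\leq C/\va+C\delta^{p-1}\|w\|_2$. Fix $s_0$, and let $\beta(s)$ be a cutoff function at scale $\va(s_0)$ around $s_0$. Testing \eqref{cyl} with $\beta^2Aw$ gives
$$
\int\beta^2(\|w\|_2^2+\|w_s\|_1^2)=\big[\beta^2\ip{w_s}{Aw}\big]_0^T+\int\ip{\beta^2f(w)-(2\beta\beta_s+k\beta^2)w_s}{Aw}.
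$$
By \eqref{bc}, $\|w(0)\|_2\leq C/\va(0)$ and $\|w_s(T)\|_1\leq C$. For small $\delta$ we conclude that
\begin{equation}\label{H2}
\int_{|s-s_0|<\va(s_0)}(\|w\|_2^2+\|w_s\|_1^2)\leq C_K/\va(s_0).
\end{equation}
By \eqref{boot}, there is $s_1$ with $|s_1-s_0|\leq\va(s_0)^{3/2}$ and $\Theta(s_1)\leq C_K\va(s_0)^{1/2}$. By \eqref{H2}, $\|w(s_1)-w(s_0)\|_1\leq C_K\va(s_0)^{1/4}$. Hence
\begin{equation}\label{sup}
\|\psi\|_1\leq C_K\va^{1/4}\quad\text{on }[0,T],
\end{equation}
and the second inequality in \eqref{boot} is strict.

Next, $\fint_{I_s}\|\psi_s\|_0^2\leq C_K\sigma(s)^2$ by \eqref{ls}, and $|\pa_s\|\psi\|_{1/2}^2|\leq2\|\psi_s\|_0\|\psi\|_1$. So
\begin{equation}\label{half}
\|\psi\|_{1/2}^2\leq C_K\va\sigma\quad\text{on }[0,T].
\end{equation}
We have $\va=o(\sigma)$ if $m\leq4$, and $\|\hZ\|_{-1/2}=o(1)$ if $m\geq5$. In both cases $\rho=o(\sigma)$, so Lemma \ref{exp} applies. From now on we allow $\Theta$ in place of $\|\psi\|_1^2$ in \eqref{Err}. By \eqref{Zp} and \eqref{ls},
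\begin{equation}\label{kin}
\sigma\ell_s\ip\psi{\hZ'}=o(\va^2+\Theta),\qquad\sigma|\ell_s\ip\xi{\hZ'}|\leq C(\va+\Theta_+^{1/2})\Theta^{1/2}.
\end{equation}
As $|P+\ga R|\leq\delta R$, integration of $\tR_s/\tR$ yields
\begin{equation}\label{Rrate}
|\log R(s')-\log R(s)+\ga(s'-s)|\leq2\delta|s'-s|+1.
\end{equation}
Since $d\ell/d\log R=R/\sigma$ tends to $1$ or $2$, it follows for small $\delta$ that
\begin{equation}\label{erate}
\begin{aligned}
&\va(s')\leq C\va(s)e^{(2\ga+\frac14)|s'-s|}&&\text{for all }s,s',\\
&\va(s')\leq C\va(s)e^{-\ga(s'-s)/4}&&\text{if }s'\geq s\text{ and }\ga>0.
\end{aligned}
\end{equation}
For a function $g(s)$, put $[g]=\sup_s\va(s)^{-2}\fint_{I_s}|g|$. Then $[\Theta]\leq CK$ and $[\Err]\leq C\iota K^{1/2}+o(1)$. Moreover,
\begin{equation}\label{tail}
\int_s^T|g|\leq C[g]\va(s)^2\quad\text{if }\ga>0.
\end{equation}

\subsubsection*{Step 2. The coercive modes}
Let $\cI=\ip{w_s}\tp=\ip{\xi_+}\tp$. It vanishes at $0$ and at $T$. Since $\tp_s=\xi_++\ell_s\Pi_+'\psi$,
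$$
\cI_s-k\cI=\|\xi_+\|_0^2+\ip{E'(w)}\tp+\ell_s\ip{w_s}{\Pi_+'\psi}.
$$
The function $\Pi_+'\psi$ is orthogonal to $\cS$. By \eqref{Y}, it equals $-\rho\hZ'-\ip\psi{\hZ'}\hZ$ up to $O(\va\|\psi\|_1)$ in $H^0$. As $\hZ'\perp\hZ$, \eqref{Zp} gives
$$
|\ip{w_s}{\Pi_+'\psi}|\leq C\frac{|\rho|}\sigma\va\|\xi\|_0+o(\va)\|\psi\|_1+C\va(\sigma+\|\xi\|_0)\|\psi\|_1=o(\va\Theta^{1/2}).
$$
So by \eqref{ls}, \eqref{ed} and \eqref{co1},
$$
\cI_s-k\cI\geq\|\xi_+\|_0^2+\tfrac12\lambda_*\|\tp\|_0^2+c\|\phi\|_1^2+\Err.
$$
Multiply by $e^{-(4\ga+1)|s-s_0|}$ and integrate by parts. By \eqref{gap},
$$
(4\ga+1+k)|\cI|\leq\tfrac12\|\xi_+\|_0^2+\tfrac12\lambda_*\|\tp\|_0^2,
$$
so the left-hand side is absorbed. Using the first line of \eqref{erate} to sum the errors, we obtain
\begin{equation}\label{plus}
[\Theta_+]\leq C\iota K^{1/2}+o(1).
\end{equation}

\subsubsection*{Step 3. The oscillating modes}
Call a function $g$ negligible if $[g]\leq C\iota K^{3/4}+o(1)$. By \eqref{plus}, the functions $\Err$, $\Theta_+$ and $(\va+\Theta^{1/2})\Theta_+^{1/2}$ are negligible. We claim that $\Theta$ is negligible. For large $K$, this makes the last inequality in \eqref{boot} strict. It suffices to find a function $\cH(s)$ and a negligible $g$ such that
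\begin{equation}\label{goal}
\tfrac12\|\xi\|_0^2+\tfrac12\textstyle\sum\kappa_i^2a_i^2-g\leq\cH\leq(C\iota K^{3/4}+o(1))\va^2.
\end{equation}

\emph{Cases} (I) \emph{and} (II). Let
$$
\cH=\tfrac12\|\xi\|_0^2-E(w)+E_0+\cV(\tR,b)=E_0-\cE+\cV(\tR,b)-\tfrac12P^2-\tfrac12\|b_s\|_0^2.
$$
The lower bound in \eqref{goal} follows from \eqref{ea} and \eqref{co1}. At $s=T$ we have $\xi=0$ and $\psi=\phi$, so the same two estimates give $\cH(T)\leq C\va(T)^2$. By \eqref{mono} and \eqref{mod},
\begin{align*}
\cH_s={}&k\|\xi\|_0^2-\frac P\sigma\big(\ip{E'(w)}Z-\sigma\pa_R\cV\big)-\ip{b_s}{\Pi E'(w)-\pa_b\cV}\\
&+\pa_R\cV\,\ell_s\ip\psi{\hZ'}-P\ell_s\ip\xi{\hZ'}.
\end{align*}
The last three terms are negligible, by \eqref{ec} and \eqref{kin}. Since $0<-P/\sigma\leq C$, the second term is at least $-C\|\phi\|_1^2+\Err$, by \eqref{eb} and the lower bound for $F$. So $\cH_s$ is bounded below by a negligible function. Integration from $s$ to $T$ and \eqref{tail} give the upper bound in \eqref{goal}.

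\emph{Case} (III). Here \eqref{bc} says that $w_s(T)=0$ and $\|w(T)\|_1^2=\int|w(T)|^{p+1}d\mu$. The operator $A$ is the conformal Laplacian of $\mathbb S^m$. Extend $w(T)\neq0$ by zero from the upper hemisphere. The sharp Sobolev inequality gives $E(w(T))\geq E_0$, and so
\begin{equation}\label{above}
\cE(s)\geq\cE(T)\geq E_0.
\end{equation}
Since $\cV=0$, \eqref{ea} shows that $\cH=E_0-\cE$ satisfies \eqref{goal}.

\emph{Case} (IV). The function $v=w-b=W+\psi$ solves
$$
v_{ss}-2v_s=E'(v)+\mathsf r,\qquad\mathsf r=f(v)-f(w)+\Pi f(w).
$$
Since $2(p-1)<p+1$, we have $\||v|^{p-1}\|_0=o(1)$. With \eqref{low}, this gives $\|\mathsf r\|_0=o(\va+\Theta^{1/2})$. Let $\cP=\ip{v_s}{\Lambda_Xv}$. By \eqref{poh} and an integration by parts,
\begin{equation}\label{vir}
\cP_s=2\cP-\frac1m\int v_s^2\dv X\,d\mu+\ip{Av}{\Lambda_Xv}+\ip{\mathsf r}{\Lambda_Xv}.
\end{equation}
We evaluate these terms, writing $\simeq$ for equality up to a negligible function. Put $\|v\|_*^2=\int_{\operatorname{supp}\chi}(|y|^2|\na v|^2+v^2)$. Then
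$$
\|W\|_*\leq C\va,\qquad\|\psi\|_*\leq o(\va)+C\|\phi\|_1,\qquad\|\Lambda_XW+Z\|_0=o(\va).
$$
Hence $\cP\simeq-\sigma P$ and $\ip{\mathsf r}{\Lambda_Xv}\simeq0$. Near $y=0$, where $\hZ$ and $Y_i/\va$ concentrate in $H^0$, we have $\dv X=m$. So the second term in \eqref{vir} is $\simeq-\|v_s\|_0^2$.

After integration by parts, $\ip{Av}{\Lambda_Xv}$ is a quadratic form in $(v,\na v)$. The principal coefficients of $A$ are $\delta_{ij}+O(|y|^2)$, and where $X=y$ the flat Laplacian contributes $(1-\frac m2+\tau)|\na v|^2=0$. The form is therefore bounded with respect to $\|\cdot\|_*$. By \eqref{poh} and Lemma \ref{ans},
$$
\ip{Av}{\Lambda_Xv}\simeq\ip{AW}{\Lambda_XW}=\ip{E'(W)}{\Lambda_XW}\simeq-\ga(\ga+2)\sigma^2.
$$
Now define
$$
\cH=\tfrac12\|v_s\|_0^2-E(v)+E_0-\ga\cP+\ga(\ga+1)\tR^2.
$$
Since $\ip{v_s}Z=\sigma P\simeq\tR\tR_s$, we obtain
\begin{align*}
\cH_s&\simeq2\|v_s\|_0^2+\ga\big(2\sigma P+\|v_s\|_0^2+\ga(\ga+2)\sigma^2\big)+2\ga(\ga+1)\sigma P\\
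&=(\ga+2)\|v_s+\ga Z\|_0^2\geq0.
\end{align*}
On the other hand, \eqref{ea} with $b=0$ gives
$$
\cH=\tfrac12(P+\ga\sigma)^2+\tfrac12\|\xi\|_0^2+\tfrac12\textstyle\sum\kappa_i^2a_i^2-\tfrac12\ip{L\phi}\tp-\ga(\cP+\sigma P)+\Err,
$$
which implies the lower bound in \eqref{goal}.

At $s=T$ we have $a=0$, $v_s=P\hZ$ and $P=-\ga\tR$. Moreover $\ip\hZ{\Lambda_X\psi}=o(\va)$ by \eqref{half}, since the adjoint of $\Lambda_X$ maps $\hZ$ to a function tending weakly to zero in $H^0$. So $\cP+\sigma P=o(\va^2)$ at $T$, and \eqref{co1} gives $\cH(T)\leq o(\va(T)^2)$. The upper bound in \eqref{goal} follows from \eqref{tail}.

\subsubsection*{Step 4. The low modes}
By \eqref{mod}, \eqref{eb}, \eqref{ec} and \eqref{kin}, we have $\bx_s=\mathbf M\bx+\mathbf r$ with
$$
|\mathbf r|\leq C\sigma^{-1}(|\Err|+\va\Theta^{1/2}+\Theta)+o(\sigma)(1+|\ell_s|).
$$
The last term arises only for $m=4$. It accounts for $\pa_R\cV=-c_1b(0)/h+o(\sigma)$, for $\pa_b\cV=Ab+O(\va)$, and for $|h_s|/h\leq|\ell_s|/|\ell|$. If $m\leq4$, then $\va=o(\sigma)$. If $m\geq5$, then $[\Theta]=o(1)$ by Step 3. In both cases $\int_{I_s}|\mathbf r|=o(R(s))$.

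Apply Duhamel's formula from $s=0$ to the modes with eigenvalue less than $-\ga$, and from $s=T$ to those with eigenvalue greater than $-\ga$. By \eqref{bc} and \eqref{Rrate}, these modes are $o(R)$, provided that $2\delta$ is smaller than the distance from $-\ga$ to the other eigenvalues.

A $b$-mode with eigenvalue $-\ga$ in case (IV) vanishes at $T$, and its source is bounded by \eqref{low}. It is therefore at most
$$
C_KR(s)^q\sum_{i\geq0}e^{\ga i-q(\ga-2\delta)i}=o(R(s))
$$
when $\delta$ is small. Thus $\bx$ is within $o(R)$ of $\R\mathbf e$. Its first component is $R+o(R)$, so $|\bx-R\mathbf e|=o(R)$. The third inequality in \eqref{boot} is therefore strict.

\subsubsection*{Step 5. The upper bound for $\ell$}
Now fix $\ell_1$. If $\ga>0$, then $\ell\leq\ell_0+C$ by \eqref{erate}, and we take $\ell_0<\ell_1-C$.

In case (III), suppose that there are solutions with $\ell_0\to-\infty$ and $\ell(s_*)=\ell_1$ at some point $s_*$. Then $s_*\to\infty$ by \eqref{erate}. By \eqref{mono}, \eqref{above} and \eqref{sup},
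\begin{equation}\label{diss}
\int_0^T\|w_s\|_0^2\leq E(w(0))-E_0,
\end{equation}
and the right-hand side tends to zero. By \eqref{H2}, a subsequence of $w(s_*+\cdot)$ converges in $C([-1,0];H^1)$. The limit is independent of $s$, is nonzero, and solves $Aw=f(w)$. Stereographic projection turns it into a nonzero radial solution of $-\Delta v=f(v)$ in the unit ball of $\R^m$ with zero boundary values. By Pohozaev's identity its normal derivative vanishes too, which contradicts uniqueness for the radial equation. So $\ell<\ell_1$ if $\ell_0$ is sufficiently negative. \qed

\section{Proof of main theorems}\label{fin}

\subsection{Solutions on finite cylinders}

\begin{prop}\label{exist}
For every $T>0$, the problem \eqref{cyl}, \eqref{bc} has a solution satisfying \eqref{boot}.
\end{prop}

\begin{proof}
We use the Leray--Schauder degree, with $T\in[0,T_1]$ as the parameter. After rescaling $[0,T]$ to $[0,1]$, the unknowns are
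$$
(w,v,\mathbf p)\in C([0,1];H^{1+1/p})\times C([0,1];H^0)\times(\R^d\times\cS\times\cS\times\R).
$$
Here $v$ stands for $w_s$, and $\mathbf p=(a^0,b^0,b^1,P^1)$. Let $\mathcal O$ be the open set of those $(T,w,v,\mathbf p)$ for which \eqref{boot} holds strictly, with $v$ in place of $w_s$, and $\|\sum a_i^0Y_i|_{\ell_0}\|_1<2\delta$. For $T\leq1$, the average in \eqref{boot} is taken over the whole rescaled interval.

On $\overline{\mathcal O}$, let $\widehat w$ solve the coercive linear problem
\begin{gather*}
\widehat w_{ss}-k\widehat w_s-A\widehat w=-f(w),\\
\widehat w(0)=\Big(W+\sum a_i^0Y_i\Big)\Big|_{\ell_0}+b^0,\qquad\widehat w_s(T)=P^1\hZ|_{\ell(T)}+b^1.
\end{gather*}
For $T=0$, let $\widehat w$ and $\widehat w_s$ be the constant functions equal to these data. Put $\mathbf g=(a(T),\pi_-\bx(0),\pi_+\bx(T))$, with the first entry replaced as in \eqref{bc} in case (III). Both $\mathbf g$ and $\mathbf p$ range over spaces of dimension $d+2\dim\cS+1$, which we identify. For $T>0$, the fixed points of
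$$
(w,v,\mathbf p)\mapsto(\widehat w,\widehat w_s,\mathbf p-\mathbf g)
$$
are solutions of \eqref{cyl} and \eqref{bc}.

Expand in eigenfunctions of $A$. If the source is bounded in $C([0,1];H^r)$ with $r\leq0$, then for every $r'<r$ the pair $(\widehat w,\widehat w_s)$ is bounded and equicontinuous with values in $H^{r'+2}\times H^{r'+1}$. This holds uniformly for $T\leq T_1$, and the pair depends continuously on $T\geq0$. By \eqref{sob}, our map is thus continuous and compact on bounded sets.

The fixed points form a bounded set. Indeed, $\ell$ is bounded below by \eqref{erate}. Next, \eqref{H2} and $|\pa_s\|w\|_{3/2}^2|\leq2\|w_s\|_1\|w\|_2$ bound $w$ in $C([0,1];H^{3/2})$. Finitely many applications of \eqref{sob} and of the linear estimate then bound $w$ in $C([0,1];H^{1+1/p})$. By Proposition \ref{apriori}, no fixed point with $T>0$ lies on $\pa\mathcal O$.

For $T=0$, the problem reduces to the equation $\mathbf g=0$ for $\mathbf p$, with $\ell=\ell_0$ and $\bx=(R,P^1,b^0/h,b^1/h)$. The conditions $\pi_\pm\bx=0$ form an invertible affine system, whose solution is $\bx=R\mathbf e$. Outside case (III), the remaining condition is $a^0=0$. In case (III) it is
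$$
\ip{E'(W+a^0Y_1)}{W+a^0Y_1}=0.
$$
At $a^0=0$ the left-hand side is $o(\va)$, and its derivative tends to $-\kappa_1^2\int Y_1^0U\neq0$. So it has exactly one small zero, which is simple and of size $o(\va)$.

In every case there is thus one fixed point at $T=0$. It lies in $\mathcal O$ and has index $\pm1$. By homotopy invariance, the degree is $\pm1$ for all $T\leq T_1$, and $T_1$ is arbitrary.
\end{proof}

\subsection{The singular solutions}

\begin{prop}\label{sol}
In each of the cases {\rm(I)--(IV)}, there are a stationary solution $u$ in $B_1\subset\R^{m+k}$, singular only at the origin, and a positive function $\lambda(r)$, such that
$$
\lambda(r)=o(r)\quad\text{as }r\to0,\qquad\lambda(r)\leq Cr^{1+\ga/4}.
$$
For each $j\geq0$ there is $c_j>0$ such that, for all small $r$,
\begin{equation}\label{lower}
\mathcal L^{m+k}\big(\{x\in B_{2r}:u(x)\neq0,\ |D^ju(x)|>c_j\lambda(r)^{-j-\tau}\}\big)\geq c_j\lambda(r)^mr^k.
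\end{equation}
\end{prop}

\begin{proof}
Let $T\to\infty$ in Proposition \ref{exist}. By \eqref{H2} and \eqref{erate}, a subsequence converges in $C_{\loc}([0,\infty);H^1)$ to a solution $w$ of \eqref{cyl}. The limit satisfies \eqref{H2}, \eqref{sup} and \eqref{erate}, and also
$$
|b|\leq Ch\sigma,\qquad\|w\|_1+\|w_s\|_0\leq C,\qquad\int_{I_s}\ell_s^2\leq C.
$$
We claim that $\va(s)\to0$. For $\ga>0$ this is \eqref{erate}. In case (III), $\int_0^\infty\|w_s\|_0^2<\infty$ by \eqref{diss}, so the argument of Step 5 excludes a sequence $s_i\to\infty$ on which $\ell$ is bounded. Consequently,
\begin{equation}\label{conv}
\|w(s)-\chi Q_{\va(s)}\|_1\to0\quad\text{as }s\to\infty.
\end{equation}
Define $u$ by \eqref{EF}, and put $\lambda(r)=r\va(-\log r)$. The bounds for $\lambda$ follow.

\emph{Stationarity.} Away from the origin, $u\in H^2_{\loc}$ and $f(u)\in L^2_{\loc}$. There we may test \eqref{eq} with $V\cdot\na u$ and obtain \eqref{stat}. The bounds on $w$ give
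$$
\int_{B_r}(|\na u|^2+|u|^{p+1})\leq Cr^k.
$$
Let $\beta_r$ be a radial cutoff function which vanishes in $B_{r/2}$ and equals $1$ outside $B_r$. Multiplying test functions by $\beta_r$ and letting $r\to0$, we see that $u$ is a weak solution in $B_1$. In \eqref{stat}, the cutoff produces the error $\int\mathsf T(\na\beta_r,V)$, where
$$
\mathsf T=\Big(\frac{|\na u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)\mathrm{Id}-\na u\otimes\na u.
$$
This error is $O(r^{k-1})$, which suffices if $k=2$. If $k=1$, then $u(-x)=-u(x)$, so $\mathsf T$ is even, whereas $\na\beta_r$ is odd. We may then replace $V$ by $V-V(0)$, and the error is $O(r)$. Hence $u$ is stationary in $B_1$.

\emph{Regularity away from the origin.} For fixed $x\neq0$, the ball $B_r(x)$ corresponds to an interval of length $O(r)$ in $s$. If $k=2$, each of its spherical sections has at least $c_x/r$ disjoint images under the symmetry group. Since $(w,w_s)$ is continuous with values in $H^1\times H^0$, absolute continuity of the integral gives $r^{-k}\int_{B_r(x)}(|\na u|^2+|u|^{p+1})\to0$. By Proposition \ref{epsreg}, $u$ is bounded near $x$, and hence $C^2$ there.

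\emph{The lower bound.} Let $x_r=(0,z)$ with $z=r>0$, and $u_r=\lambda(r)^\tau u(x_r+\lambda(r)\,\cdot)$. On intervals of length $O(\va)$, the oscillation of $\ell$ tends to zero. So \eqref{conv} gives $u_r(y,z)\to Q(y)$ in $L^{p+1}_{\loc}(\R^{m+k})$ as $r\to0$. By the equation, the convergence also holds in $H^1_{\loc}$. By Proposition \ref{epsreg} and elliptic estimates, it is locally uniform, and it is smooth where $Q\neq0$.

A nonzero polynomial cannot solve $-\Delta Q=f(Q)$ on an open set. Hence there is a ball in $\R^m$ on which $Q$ and $D^jQ$ stay away from zero. Using the symmetry of $u$, we find that for every small $z\neq0$, we have $u(y,z)\neq0$ and $|D^ju(y,z)|>c_j\lambda(|z|)^{-j-\tau}$ on a set of $y$ of measure at least $c_j\lambda(|z|)^m$, on which $|y|\leq C_j\lambda(|z|)$. By \eqref{erate}, $\lambda(|z|)$ is comparable to $\lambda(r)$ for $r/2<|z|<r$. Integration over these $z$ gives \eqref{lower}. In particular, the origin is singular.
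\end{proof}

By \eqref{conv}, $w(s)\rightharpoonup0$, so the only tangent function of $u$ at the origin is zero.

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
For $n\geq m+k$, regard the solution of Proposition \ref{sol} as a function on $B_1\subset\R^n$ which does not depend on the last $n-m-k$ variables. It is stationary by Fubini's theorem. Suppose that $D^ju\in L^{\beta/(j+\tau),\infty}$ near the origin, for some $j\geq0$ and $\beta>m$. Then \eqref{lower} implies
\begin{equation}\label{contra}
r^k\leq C_{j,\beta}\,\lambda(r)^{\beta-m}\quad\text{for all small }r.
\end{equation}

For Theorem \ref{main1}, note that $n\geq m+1$, and use case (I), (II) or (III) according to the value of $m$. The exponent $q_j$ corresponds to $\beta=m+1$. As $k=1$, \eqref{contra} contradicts $\lambda(r)=o(r)$.

For Theorem \ref{main2}, use case (I) or (II) if $m\leq4$, and case (IV) if $m\geq5$ and $n\geq m+2$. Choose $\ga$ with $\eta m\ga>8$. The exponent $(1+\eta)q_j^*$ corresponds to $\beta=(1+\eta)m$, and \eqref{contra} contradicts $\lambda(r)\leq Cr^{1+\ga/4}$. \qed

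\subsection{Proof of Corollary \ref{cor}}
The exponent $q_j^*$ is admissible by Theorem \ref{FWZ}. If $\al_p\in\Z$, Theorem \ref{main2} excludes all larger exponents. If $\al_p\notin\Z$, they are excluded, as in \cite{FWZ24}, by the homogeneous solution $c|y|^{-\tau}$ with $y\in\R^{\lceil\al_p\rceil}$, extended trivially to $\R^n$. \qed

\end{document}
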